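# Interfacial pinning by a non-wet substrate for arbitrary chemical patterns: rigorous results in d=2

Claude

*Autonomous unpublished manuscript*

**Abstract.** A chemically structured stripe embedded in a non-wet one-dimensional substrate is studied within the continuum interfacial model. The surroundings are known to act as pinning points at the stripe's edges when the stripe is uniform and at its wetting temperature. We prove this equivalence for every chemical pattern on the stripe and every temperature at which the surroundings remain non-wet. It holds for the full distribution of interfacial configurations, for short-ranged and marginal long-ranged forces, with an explicit error bound that does not depend on the pattern. The proof rests on a four-point inequality for partition functions, which also bounds the interfacial correlation function. An exactly solvable graded stripe yields elliptical droplets of continuously variable height and limits any improvement of our exponent. For lattice models we show that the equivalence can fail in the regime of first-order wetting.

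## 1 Introduction

A wettable stripe in a non-wet substrate carries a droplet whose shape, in two dimensions, is governed by interfacial fluctuations. Such droplets are usually described by pinning the interface at the stripe's edges. For a uniform stripe this leads to an elliptical mean profile [1,2]. Jakubczyk and Napiórkowski [3], building on [4], justified the pinning for a uniform stripe with short-ranged forces, kept exactly at its wetting temperature. They computed the one- and two-point height distributions and showed that, as the width $2L$ diverges, the mean height and roughness approach those of the pinned interface.

Full scaling limits are known for homogeneous and periodic substrates, and for homogeneous ones near the transition [5–7]. For random substrates, loss of memory of the boundary conditions has been proved in the non-wet phase, with constants that depend on the sample and on the distance from the transition [8–10]. An infinite-volume measure has also been constructed at weak disorder [11]. The corresponding diffusion problem with a variable boundary coefficient has been treated for special profiles [12] and in the adiabatic approximation [13]. We know of no result valid for an arbitrary pattern, whose wetting temperature and critical behaviour are in general unknown.

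In this paper we remove all assumptions on the stripe. Let $\xi$ be the parallel correlation length of the surroundings. For short-ranged forces, every event $E$ concerning the interface above $[x_1,x_2]\subset(-L,L)$ obeys

$$
|P(E)-P_{\rm pinned}(E)|\le 2\sqrt\pi\left(\sqrt{\frac{\xi}{L+x_1}}+\sqrt{\frac{\xi}{L-x_2}}\right). \tag{1.1}
$$

The pattern may be uniform, graded, aperiodic or any realization of disorder. It may have any amplitude and may depend on $L$. The general form of the bound, Eq. (3.14), raises the exponent from $1/2$ to above $0.65$ and covers inverse-square forces.

Two ingredients are borrowed. The first is the exchange of paths at their meeting point [14], applied to wetting in [9]. The second is the use of cross-ratios to measure contraction [15]. The new step is to show that the required contraction occurs at a rate that no choice of pattern can spoil.

Section 2 defines the model. Section 3 derives the four-point inequality and the equivalence with pinning. Sections 4 and 5 treat the mean shape and the correlation function, and Section 6 summarizes the results. Lattice models are discussed in the Appendix.

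## 2 The SOS model

At bulk coexistence the interface $l(x)\ge0$ has the Hamiltonian, in units of $k_BT$,

$$
\mathcal H[l]=\int dx\left[\frac\sigma2\Big(\frac{dl}{dx}\Big)^2+\frac{\alpha^2-1/4}{2\sigma l^2}\right]-\int h(x)\,d\ell(x),\qquad 0<\alpha<1 . \tag{2.1}
$$

Here $\sigma$ is the stiffness and $d\ell$ measures contact with the wall. The chemical pattern $h$ is any bounded measurable function. None of our constants depends on its bound. Short-ranged forces correspond to $\alpha=1/2$, and other values describe the intermediate fluctuation regime [16].

The precise meaning of (2.1) is as follows. For an interface pinned to the wall at $s$ and $t$, take $\sqrt\sigma\,l$ to be a Bessel bridge of dimension $2-2\alpha$ from $0$ to $0$. Let $\ell$ be its local time at zero, normalized so that the inverse local time has Laplace exponent $p^\alpha$. Reweighting by $\exp\int h\,d\ell$ gives a probability measure $P_{s,t}$, with averages $\langle\cdot\rangle_{s,t}$. Put

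$$
u(t)=\frac{t^{\alpha-1}}{\Gamma(\alpha)},\qquad K(t)=\frac{\alpha\,t^{-1-\alpha}}{\Gamma(1-\alpha)} .
$$

The partition function $Z(s,t)$ is $u(t-s)$ times the bridge average of $\exp\int h\,d\ell$. It is positive and solves

$$
Z(s,t)=u(t-s)+\int_s^t Z(s,v)\,h(v)\,u(t-v)\,dv . \tag{2.2}
$$

The series obtained by iterating (2.2) converges absolutely, since its $n$-th term is at most $\|h\|_\infty^n(t-s)^{\alpha(n+1)-1}/\Gamma(\alpha(n+1))$.

We use three standard properties.

*Excursions* [17]. Let $g$ and $d$ be the contacts nearest to $x$ on its left and right. Their joint density is

$$
Z(s,g)\,K(d-g)\,Z(d,t)/Z(s,t). \tag{2.3}
$$

Between them $\sqrt\sigma\,l$ is a Bessel bridge of dimension $2+2\alpha$. Hence, in distribution,

$$
l(x)=\zeta\,\sqrt{\frac{(x-g)(d-x)}{\sigma(d-g)}}, \tag{2.4}
$$

where $\zeta^2$ is an independent chi-square variable with $2+2\alpha$ degrees of freedom.

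*Total positivity* [14]. Let $Z(s,y;t,y')$ be the transfer kernel between heights $y$ and $y'$. It is taken with respect to the speed measure, normalized so that $Z(s,0;t,0)=Z(s,t)$. Then

$$
Z(s,y;t,y')\,Z(s,t)\ \ge\ Z(s,y;t,0)\,Z(s,0;t,y'). \tag{2.5}
$$

Indeed, the two paths on the right must meet, and exchanging them after their first meeting preserves their total weight.

*Projective covariance* (cf. [2]). An increasing Möbius map $\mu$ satisfies $(\mu(t)-\mu(s))^2=\mu'(s)\mu'(t)(t-s)^2$. Substituting term by term in the series for $Z$ gives

$$
Z^{\tilde h}(\mu(s),\mu(t))=[\mu'(s)\mu'(t)]^{(\alpha-1)/2}Z^h(s,t),\qquad h(x)=\tilde h(\mu(x))\,\mu'(x)^\alpha . \tag{2.6}
$$

The substrate occupies $[-X,X]$ and the stripe is $|x|<L$. Our only assumption is that the surroundings are non-wet:

$$
h(x)\ge h_2>0\quad\text{for } L<|x|<X,\qquad \xi:=h_2^{-1/\alpha}. \tag{2.7}
$$

We compare the true measure $P_{-X,X}$ with the pinned measure $P_{-L,L}$, uniformly in $X$.

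For $\alpha=1/2$ the pattern amounts to the boundary condition $\psi'(0)=\tau\psi(0)$ with $h=-\tau/\sqrt{2\sigma}$. The system of [3] has $h=0$ on the stripe, $h=h_2$ outside, and $X\to\infty$. In that limit the conditions at $\pm X$ drop out, and $\xi=2\sigma/\tau_2^2$ is the length $\xi_2$ of [3].

## 3 Probability distribution functions

### 3.1 Comparison of boundary conditions

For $s_1<s_2<t_1<t_2$ define

$$
\chi=\frac{Z(s_1,t_1)\,Z(s_2,t_2)}{Z(s_1,t_2)\,Z(s_2,t_1)},\qquad
\eta=\frac{(s_2-s_1)(t_2-t_1)}{(t_1-s_1)(t_2-s_2)}\in(0,1). \tag{3.1}
$$

Under $P_{s_1,t_2}$, the parts of the interface above $[s_1,s_2]$ and $[t_1,t_2]$ are joined by the factor $Z(s_2,y;t_1,y')$. By (2.5) this factor is at least $Z(s_2,y;t_1,0)Z(s_2,0;t_1,y')/Z(s_2,t_1)$. The first kernel completes the left part to a path pinned at $t_1$. The second completes the right part to a path pinned at $s_2$. Therefore, as measures on this pair of parts,

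$$
P_{s_1,t_2}\ \ge\ \chi\;P_{s_1,t_1}\otimes P_{s_2,t_2}. \tag{3.2}
$$

In particular $\chi\le1$. The problem is to bound $\chi$ from below.

### 3.2 The four-point inequality

Let $k(y)=(1-y)^{-1-\alpha}-1$ and, for $0\le\lambda<1$,

$$
I(\lambda)=\frac\lambda2\int_0^\infty k(e^{-x})\sinh(\lambda x)\,dx
=\frac12-\frac{\Gamma(-\alpha)}4\left[\frac{\Gamma(1-\lambda)}{\Gamma(-\lambda-\alpha)}+\frac{\Gamma(1+\lambda)}{\Gamma(\lambda-\alpha)}\right]. \tag{3.3}
$$

The closed form follows from the Beta integral by analytic continuation. The integral converges because $\alpha<1$, and it increases from $0$ to $\infty$. Let $\lambda_\alpha$ be the root of $I(\lambda)=1$.

For $\alpha=1/2$ one has exactly $I(1/2)=1/2$, so $\lambda_{1/2}>1/2$. Tabulated values of $\Gamma$ give $I(0.65)\approx0.98$ and $I(2/3)\approx1.05$.

We shall prove that, **for every pattern and every $0<\lambda\le\lambda_\alpha$,**

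$$
\boxed{\ \chi\ \ge\ \Phi(\eta):=\left(\frac{1-\eta^\lambda}{1+\eta^\lambda}\right)^2\ \ge\ 1-4\eta^\lambda .\ } \tag{3.4}
$$

The main work is to compare an interface pinned at $b>0$ with one whose last contact before $b$ lies at $0$. For $t>b$ their weights, and the ratio of these weights, are

$$
A(t)=Z(b,t),\qquad B(t)=\int_b^tK(v)Z(v,t)\,dv,\qquad r(t)=\frac{B(t)}{A(t)} .
$$

We claim that

$$
\frac{r(t)}{r(t')}\ge\Phi(b/t)\qquad (b<t\le t'). \tag{3.5}
$$

It suffices to treat smooth $h$. Any pattern is a bounded almost-everywhere limit of smooth ones, and the series for $A$ and $B$ then converge by dominated convergence. For smooth $h$, rescaling each integral in these series to a fixed simplex shows that $A$ and $B$ are $C^1$ on $(b,\infty)$. It also shows that $r(b+)=0$.

*Step 1: elimination of the pattern.* Extend $A$ and $B$ by zero to the left of $b$. Convolution with $u$ is inverted by the fractional derivative $D^\alpha$. For an integrable function that is $C^1$ near $t$, this derivative has the Marchaud form [18]

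$$
D^\alpha f(t)=\int_{-\infty}^t[f(t)-f(s)]\,K(t-s)\,ds .
$$

Equation (2.2) gives $D^\alpha A=hA$ and $D^\alpha B=K+hB$ for $t>b$. The pattern cancels from $D^\alpha B-rD^\alpha A=K$. Dividing this identity by $K(t)$, we obtain

$$
\int_b^t[r(t)-r(s)]\,A(s)\,W(s,t)\,ds=1,\qquad W(s,t)=\frac{K(t-s)}{K(t)}=1+k(s/t). \tag{3.6}
$$

From here on, the pattern enters only through the positive function $A$.

*Step 2: $r$ is nondecreasing.* Suppose $r(t')>r(t'')$ with $t'<t''$. Let $p$ maximize $r$ on $[b,t']$, and let $q$ minimize it on $[p,t'']$. Then $b<p<q$ and $r(q)<r(p)$. Since $W(s,t)$ decreases with $t$, Eq. (3.6) gives

$$
1\le\int_b^p[r(q)-r(s)]A(s)W(s,q)\,ds<\int_b^p[r(p)-r(s)]A(s)W(s,p)\,ds=1,
$$

which is impossible.

*Step 3: nested intervals.* Put

$$
N(t)=\int_b^tA(s)\,ds,\qquad m(t)=\frac{1+\int_b^tB(s)\,ds}{N(t)} .
$$

Then (3.6) becomes

$$
N(t)\,[m(t)-r(t)]=\int_b^t[r(t)-r(s)]\,A(s)\,k(s/t)\,ds>0 . \tag{3.7}
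$$

Consequently $m'=A(r-m)/N<0$, and the intervals $[r(t),m(t)]$ are nested. Define $\theta(t)\ge0$ by $\tanh^2\theta=r/m$ for $t>b$, and set $\theta=0$ for $0<t\le b$. This function is continuous and nondecreasing. For $t'\ge t$ we have $r(t')\le m(t)$, so

$$
r(t)/r(t')\ge\tanh^2\theta(t). \tag{3.8}
$$

*Step 4: a closed inequality for $\theta$.* Fix $t>b$ and write $k(s/t)=\int_0^s d_vk(v/t)$ in (3.7). This gives

$$
1=\int_0^tJ(v)\,d_vk(v/t),\qquad J(v)=\frac{\int_{\max(v,b)}^t[r(t)-r(s)]A(s)\,ds}{N(t)[m(t)-r(t)]}. \tag{3.9}
$$

We show that

$$
J(v)\le\sinh^2[\theta(t)-\theta(v)] . \tag{3.10}
$$

Write arguments as subscripts. For $v\le b$ we have $J\le r_t/(m_t-r_t)=\sinh^2\theta_t$, as required.

For $b<v<t$, let $\bar r\in[r_v,r_t]$ be the mean of $r$ over $(v,t)$ with weight $A$, and let $n=N_v/N_t$. Then $m_t=n\,m_v+(1-n)\bar r$. Solving for $1-n$ gives

$$
J=\frac{(1-n)(r_t-\bar r)}{m_t-r_t}=\frac{(m_v-m_t)(r_t-\bar r)}{(m_v-\bar r)(m_t-r_t)}\le\frac{(m_v-m_t)(r_t-r_v)}{(m_v-r_v)(m_t-r_t)} .
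$$

The inequality holds because $(r_t-\bar r)/(m_v-\bar r)$ decreases with $\bar r$. With $T=\tanh\theta_t$, $S=\tanh\theta_v$ and $y=m_t/m_v$, the last fraction equals

$$
\frac{T^2+S^2-T^2y-S^2/y}{(1-S^2)(1-T^2)}\le\frac{(T-S)^2}{(1-S^2)(1-T^2)}=\sinh^2(\theta_t-\theta_v).
$$

This proves (3.10).

*Step 5: a minimum principle.* The function $\theta(t)-\frac\lambda2\ln(t/b)$ is nonnegative on $(0,b]$. Suppose it is negative at some $t_0$. Its minimum over $(0,t_0]$ is then attained at some $t>b$, and

$$
0\le\theta(t)-\theta(v)\le\tfrac\lambda2\ln(t/v)\qquad(0<v<t).
$$

The second inequality is strict for $v\le b$. Equations (3.9) and (3.10), followed by an integration by parts, now give

$$
1<\int_0^t\sinh^2\!\Big(\frac\lambda2\ln\frac tv\Big)\,d_vk(v/t)=I(\lambda)\le1 .
$$

This contradiction shows that $\theta(t)\ge\frac\lambda2\ln(t/b)$ for all $t$. Together with (3.8), it proves (3.5).

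We return to (3.4). Let $g$ be the last contact before $s_2$, and define

$$
B_g(t)=\int_{s_2}^tK(v-g)Z(v,t)\,dv,\qquad r_g(t)=\frac{B_g(t)}{Z(s_2,t)} .
$$

By (2.3), $Z(s_1,t)=\int_{s_1}^{s_2}Z(s_1,g)B_g(t)\,dg$ for $t>s_2$. Applying (3.5) with the origin moved to $g$ yields

$$
\chi=\Big\langle\frac{r_g(t_1)}{r_g(t_2)}\Big\rangle_{s_1,t_2}\ge\Big\langle\Phi\Big(\frac{s_2-g}{t_1-g}\Big)\Big\rangle_{s_1,t_2}\ge\Phi\Big(\frac{s_2-s_1}{t_1-s_1}\Big). \tag{3.11}
$$

Finally, $\chi$ is invariant under (2.6). Apply (3.11) after the map $\mu(x)=1/(c-x)$ with $c>t_2$. The argument of $\Phi$ becomes

$$
\frac{(s_2-s_1)(c-t_1)}{(t_1-s_1)(c-s_2)} .
$$

Letting $c\downarrow t_2$ proves (3.4).

### 3.3 Equivalence with pinning

Let $a=-L-g$ be the distance from the left edge to the last contact outside the stripe. We first show that, for every right endpoint $t>-L$,

$$
P_{-X,t}(a>z)\le e^{-z/\xi}. \tag{3.12}
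$$

The density of $g$ is proportional to $Z(-X,g)B_g(t)$. The factor $B_g(t)$ increases with $g$, so it can only shorten $a$. It is therefore enough to show that $e^{-g/\xi}\int_{-X}^gZ(-X,v)\,dv$ is nondecreasing for $g<-L$.

Let $Z_2(t)$ be the partition function of length $t$ for the constant pattern $h_2$. Equation (2.2) implies

$$
Z(-X,g)=Z_2(g+X)+\int_{-X}^gZ(-X,v)\,[h(v)-h_2]\,Z_2(g-v)\,dv .
$$

By (2.7) this is a positive superposition of translates of $Z_2$. The claim thus reduces to the same property of $N_2(t)=\int_0^tZ_2$.

The Laplace transform of $N_2$ is $1/[p(p^\alpha-h_2)]$. Inverting it around the poles and the cut gives

$$
h_2N_2(t)=\frac{e^{t/\xi}}\alpha-1-\frac{\sin\pi\alpha}\pi\int_0^\infty\frac{e^{-\rho t/\xi}\,\rho^{\alpha-1}\,d\rho}{\rho^{2\alpha}-2\rho^\alpha\cos\pi\alpha+1}. \tag{3.13}
$$

Hence $e^{-t/\xi}N_2(t)$ increases, and (3.12) follows.

Now take $(s_1,s_2,t_1,t_2)=(-X,-L,x_1,X)$. By (3.2), $P_{-X,X}\ge\chi P_{-L,X}$ on events to the right of $x_1$. By (3.11) and (3.12),

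$$
1-\chi\le4\Big\langle\Big(\frac a{a+L+x_1}\Big)^{\lambda}\Big\rangle\le4\,\Gamma(1+\lambda)\Big(\frac\xi{L+x_1}\Big)^\lambda .
$$

The mirror image of this argument gives $P_{-L,X}\ge\chi'P_{-L,L}$ on events to the left of $x_2$, with the corresponding bound on $1-\chi'$. Combining the two, we arrive at the main result.

**Under condition (2.7), for every pattern on the stripe, every $0<\lambda\le\lambda_\alpha$, and every event $E$ depending on the interface above $[x_1,x_2]\subset(-L,L)$,**

$$
\boxed{\ |P_{-X,X}(E)-P_{-L,L}(E)|\le 4\,\Gamma(1+\lambda)\left[\Big(\frac{\xi}{L+x_1}\Big)^{\lambda}+\Big(\frac{\xi}{L-x_2}\Big)^{\lambda}\right].\ } \tag{3.14}
$$

The choice $\alpha=\lambda=1/2$ gives (1.1). The bound covers all $n$-point distributions at once, and it becomes small as soon as both distances from the edges greatly exceed $\xi$.

## 4 Mean interfacial shape and roughness

### 4.1 Arbitrary patterns

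Put $\omega(x)=\sqrt{(L^2-x^2)/(2\sigma L)}$. The square root in (2.4) increases as the interval $(g,d)$ grows. For the pinned interface, $l(x)$ is therefore stochastically smaller than $\zeta\,\omega(x)$. In particular, for every pattern,

$$
\langle l(x)\rangle_{-L,L}\le\frac{\sqrt2\,\Gamma(\alpha+3/2)}{\Gamma(\alpha+1)}\,\omega(x). \tag{4.1}
$$

For the true interface, (2.4) gives $\sigma l(x)^2\le\zeta^2(2L+a)$ on the stripe. By (3.12), all moments of $l(x)\sqrt{\sigma/L}$ are then bounded under both measures, uniformly in the pattern and in $L\ge\xi$.

If probability measures $P$ and $Q$ differ by at most $\varepsilon$ on all events, Hölder's inequality gives

$$
\Big|\int f\,d(P-Q)\Big|\le(2\varepsilon)^{1-1/q}\Big(\int|f|^q\,d(P+Q)\Big)^{1/q}.
$$

Use (3.14) with exponent $\lambda_\alpha$ and take $q$ large. For $|x_i|\le\gamma L$ with $\gamma<1$, for $L\ge\xi$, and for any $\lambda<\lambda_\alpha$, we obtain

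$$
\Big|\Big\langle\prod_{i=1}^nl(x_i)\Big\rangle_{-X,X}-\Big\langle\prod_{i=1}^nl(x_i)\Big\rangle_{-L,L}\Big|\le C\Big(\frac L\sigma\Big)^{n/2}\Big(\frac\xi L\Big)^\lambda . \tag{4.2}
$$

The constant $C$ depends only on $n,\gamma,\alpha,\lambda$.

For $\alpha=1/2$ and $h=0$ on the stripe, the pinned interface is a reflected Brownian bridge. Then $\langle l\rangle=\sqrt{2/\pi}\,\omega$ and $\langle l^2\rangle=\omega^2$, which are the limits found in [3].

### 4.2 An exactly solvable graded stripe

Consider first $h(t)=\kappa t^{-\alpha}$ on $t>0$, with $\kappa$ real. The solvability of such scale-invariant contact potentials is known in quantum mechanics [12].

Write $Z(s,t)=t^{\alpha-1}\varphi(\ln(t/s))$. Equation (2.2) becomes $\varphi=j+\kappa\,j*\varphi$, where $j(w)=(1-e^{-w})^{\alpha-1}/\Gamma(\alpha)$. The Laplace transform of $\varphi$ is thus

$$
\hat\varphi(z)=\frac1{F(z)-\kappa},\qquad F(z)=\frac1{\hat j(z)}=\frac{\Gamma(z+\alpha)}{\Gamma(z)} . \tag{4.3}
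$$

Since $j$ is a positive combination of exponentials, $F$ preserves the upper half-plane. It increases from $-\infty$ to $\infty$ between consecutive poles $-\alpha-n$, and also on $(-\alpha,\infty)$. The equation $F(z)=\kappa$ therefore has simple real roots $z_0>-\alpha>z_1>\cdots$, and no other roots.

The function $\hat\varphi$ maps the upper half-plane to the lower one and vanishes as $z\to+\infty$. Its Nevanlinna representation [19] is then $\sum_nc_n/(z-z_n)$, so that

$$
\varphi(w)=\sum_{n\ge0}c_ne^{z_nw},\qquad c_n=1/F'(z_n)>0 . \tag{4.4}
$$

Now fix $c>0$, put $R=L+c$, and equip the stripe with the pattern

$$
h(x)=\kappa\Big(\frac{2R}{R^2-x^2}\Big)^\alpha,\qquad|x|<L . \tag{4.5}
$$

This pattern is bounded uniformly in $L$. By (2.6), the map $t=(R+x)/(R-x)$ turns it into $\kappa t^{-\alpha}$ on $[1/T,T]$, where $T=1+2L/c$.

Let $t\tilde g$ and $t\tilde d$ be the images of the contacts adjacent to $x$. By (2.3) and (2.6), their density in the pinned system is proportional to

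$$
\tilde g^{\alpha-1}\,\varphi\big(\ln(\tilde gtT)\big)\,(\tilde d-\tilde g)^{-1-\alpha}\,\varphi\big(\ln(T/t\tilde d)\big).
$$

Let $L\to\infty$ at fixed $x/L\in(-1,1)$. The function $\varphi(w)e^{-z_0w}$ decreases to $c_0$ and has an integrable singularity at $w=0$. The regions where either argument of $\varphi$ is below $1$ carry relative weight $O(T^{-\alpha-z_0})\to0$. By dominated convergence on the rest, the density converges in $L^1$ to one proportional to

$$
\tilde g^{\alpha-1+z_0}\,(\tilde d-\tilde g)^{-1-\alpha}\,\tilde d^{-z_0},\qquad0<\tilde g<1<\tilde d . \tag{4.6}
$$

In these variables (2.4) reads

$$
l(x)^2=\zeta^2\,\frac{R^2-x^2}{2\sigma R}\,\frac{(1-\tilde g)(\tilde d-1)}{\tilde d-\tilde g}.
$$

The density of the limiting variable $y=l(x)/\omega(x)$ factorizes into an integral over $\tilde g$ and an integral over $\tilde d$. The substitutions $v=\tilde g/(1-\tilde g)$ and $v=1/(\tilde d-1)$ reduce both to $\int_0^\infty v^{\alpha+z_0-1}(1+v)^{-z_0}e^{-vy^2/2}dv$. In terms of Tricomi's function $U$,

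$$
P(y)\ \propto\ y^{1+2\alpha}\,e^{-y^2/2}\,U\big(\alpha+z_0,\,1+\alpha,\,y^2/2\big)^2 . \tag{4.7}
$$

All moments converge as well, and by (3.14) and (4.2) the same limits hold in the true system.

Since (4.7) does not depend on $x$, the mean shape and the roughness are ellipses for every $\kappa$. The case $\alpha=1/2$, $\kappa=0$ is that of [3]. As $\kappa\to-\infty$ we have $z_0\to-\alpha$, and (4.6) concentrates at $\tilde g=0$, $\tilde d=\infty$. As $\kappa\to+\infty$ it concentrates at $\tilde g=\tilde d=1$. By continuity, the mean height takes every value strictly between zero and the bound (4.1), which is therefore sharp.

## 5 Interfacial correlation function

Apply (3.2) to the points $-L<x_1<x_2<L$, whose cross-ratio is

$$
\eta=\frac{(L+x_1)(L-x_2)}{(L-x_1)(L+x_2)} .
$$

Consider the parts of the pinned interface to the left of $x_1$ and to the right of $x_2$. Their joint law and the product of their marginals both dominate $\chi^2P_{-L,x_2}\otimes P_{x_1,L}$. These two laws therefore differ by at most $1-\chi^2\le8\eta^{\lambda_\alpha}$ on any event.

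Let $G(x_1,x_2)=\langle l(x_1)l(x_2)\rangle-\langle l(x_1)\rangle\langle l(x_2)\rangle$. Hölder's inequality and the bound of $l(x)$ by $\zeta\omega(x)$ give, for the pinned interface and every pattern,

$$
|G(x_1,x_2)|\le C(\alpha,\lambda)\,\omega(x_1)\,\omega(x_2)\,\eta^\lambda,\qquad\lambda<\lambda_\alpha . \tag{5.1}
$$

In the true system the error (4.2) is to be added. Thus no pattern can make the correlations, measured in units of $\omega(x_1)\omega(x_2)$, decay more slowly than a fixed power of the cross-ratio.

The graded pattern shows how much room is left. Let $\lambda^*_\alpha$ be the supremum of the exponents for which $1-\chi\le C\eta^\lambda$ holds uniformly over all patterns. Take $h=\kappa t^{-\alpha}$ and the points $1,\,e,\,e^{w+1},\,e^{w+2}$. Then $\eta$ is of order $e^{-w}$, while (4.4) gives, as $w\to\infty$,

$$
1-\chi=1-\frac{\varphi(w+1)^2}{\varphi(w)\varphi(w+2)}\sim\frac{c_1}{c_0}\,(1-e^{-\Delta})^2e^{-\Delta w},\qquad\Delta=z_0-z_1 .
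$$

Hence

$$
\lambda_\alpha\le\lambda_\alpha^*\le\inf_\kappa\Delta(\kappa). \tag{5.2}
$$

The uniform critical stripe, $\kappa=0$, has $\Delta=1$. For $\kappa<0$ we have $-\alpha<z_0<0$ and

$$
F(z_0-1)=\kappa\,\frac{1-z_0}{1-z_0-\alpha}<\kappa .
$$

It follows that $z_1>z_0-1$, that is, $\Delta<1$. The exponent of the uniform stripe is therefore not valid for all patterns.

For $\alpha=1/2$, tabulated values give $F(-0.25)\approx-0.740$ and $F(-1.18)\approx-0.764$. Choosing $z_0=-1/4$, we find

$$
0.65<\lambda_{1/2}^*<0.93 . \tag{5.3}
$$

Finally let $\delta=1-\alpha\to0$. For $\lambda\le1/2$, Eq. (3.3) gives $I(\lambda)=\frac12\lambda^2[\delta^{-1}+O(1)]$. For fixed $y\ne0$,

$$
F(-1+y\sqrt\delta)=-1+\sqrt\delta\,(y-1/y)+O(\delta).
$$

At $\kappa=-1$ the two leading roots thus correspond to $y\to\pm1$. Equation (5.2) becomes

$$
(\sqrt2+o(1))\sqrt{1-\alpha}\ \le\ \lambda_\alpha^*\ \le\ (2+o(1))\sqrt{1-\alpha}. \tag{5.4}
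$$

Our exponent has the correct order of vanishing as the regime of first-order wetting is approached.

## 6 Summary

We have studied a two-dimensional interface above a stripe of arbitrary chemical composition in non-wet surroundings. The conclusions are the following.

- The surroundings are equivalent to pinning at the edges, for every pattern and for the whole distribution of the interface. The error (3.14) is explicit, holds at finite $L$, and does not involve the stripe's composition. This extends the equivalence found in [3] for a uniform stripe at its wetting temperature.
- The underlying inequality (3.4) holds for all patterns and all $0<\alpha<1$. It implies the equivalence of all height moments, Eq. (4.2), and the correlation bound (5.1).
- The mean pinned profile lies below a universal ellipse. The graded stripes (4.5) realize ellipses of every smaller height, with the exact height distribution (4.7).
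- The best exponent in the four-point inequality lies between $0.65$ and $0.93$ for short-ranged forces and vanishes as $\sqrt{1-\alpha}$ for $\alpha\to1$. We have not determined its exact value.
- On the lattice, the comparison of boundary conditions holds for $\alpha<1$ and fails for $\alpha>1$, as shown in the Appendix. The case $\alpha=1$ is left open.

## Appendix

Here the contacts lie on the integers. An excursion of length $n$ has weight $K(n)$, and a contact at $s$ has an arbitrary weight $w_s>0$. We assume that $K$ is log-convex and that $K(n)n^{1+\alpha}$ is bounded above and away from zero. Examples are $K(n)=n^{-1-\alpha}$ and the SOS model with steps $\pm1$. In the latter, $n$ counts pairs of steps, $\alpha=1/2$, and $K(n+1)/K(n)=(2n-1)/(2n+2)$.

Let $P_b$ be the law of the contacts when the interface is pinned at $b\ge1$ and at $T$. Let $P_0$ be the law when it is pinned at $0$ and $T$ and has no contact in $(0,b]$. The corresponding weights satisfy $A(b)=1$, $B(b)=0$ and

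$$
A(t)=w_t\sum_{b\le s<t}A(s)K(t-s),\qquad B(t)=w_t\Big[K(t)+\sum_{b\le s<t}B(s)K(t-s)\Big].
$$

With $r=B/A$ and $W(s,t)=K(t-s)/K(t)$, it follows that

$$
\sum_{b\le s<t}[r(t)-r(s)]\,A(s)\,W(s,t)=1 . \tag{A.1}
$$

By log-convexity, $W$ exceeds $1$ and is nonincreasing in $t$. Steps 2 and 3 of Section 3.2 therefore apply with sums over $b\le s<t$ and with $W-1$ in place of $k$. In particular $m(t+1)$ is a weighted mean of $m(t)$ and $r(t)$, so $m$ decreases.

**The case $\alpha<1$.** There is a constant $C_0$, depending only on $K$, such that $W(s,t)-1\le C_0k(s/t)$. For $s\ge t/2$ this follows from the two-sided bound on $K$. For $s<t/2$, convexity in $s$ between $0$ and $\lceil t/2\rceil$ gives $W-1\le Cs/t\le Ck(s/t)$.

Step 4 then yields $1\le C_0\int_0^t J(v)\,d_vk(v/t)$, with $J(v)\le\sinh^2[\theta(t)-\theta(\lceil v\rceil)]$. In Step 5 we minimize over the integers and use $\ln(t/\lceil v\rceil)\le\ln(t/v)$. This proves (3.5) with $\lambda$ defined by $C_0I(\lambda)=1$. For $K(n)=n^{-1-\alpha}$ one has $C_0=1$ and $\lambda=\lambda_\alpha$.

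Let $v$ be the first contact in $[t,T]$. Equation (A.1) and the inequality $W(s,v)\le W(s,t)$ give

$$
K(v)+\sum_{s<t}B(s)K(v-s)\ \ge\ r(t)\sum_{s<t}A(s)K(v-s).
$$

The weights from $v$ onwards are the same in both systems, and the normalizations are in the ratio $r(T)$. On the contacts in $[t,T]$ we therefore have, for all weights $w_s$,

$$
P_0\ \ge\ \frac{r(t)}{r(T)}\,P_b\ \ge\ [1-4(b/t)^\lambda]\,P_b . \tag{A.2}
$$

**The case $\alpha>1$.** Take $K(n)=n^{-1-\alpha}$ and $1<\beta<\alpha$. Choose the weights recursively so that $A(s)=(s/b)^{-\beta}$ for $b\le s<t$.

Since $r$ is nondecreasing, all terms in (A.1) are nonnegative. Keeping only the last one gives

$$
r(s)-r(s-1)\le s^{-1-\alpha}(s/b)^\beta\qquad(b<s\le t).
$$

Hence $r(t)\le b^{-\alpha}/(\alpha-\beta)$, while $N(t)\le1+b/(\beta-1)$. Because $\alpha>1$, we can fix $b$, independently of $t$, so that $2^{1+\alpha}r(t)N(t)\le1/3$.

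Take $T=2t$ and suppress all contacts in $(t,T)$. The value $r(t)$ does not depend on $w_t$, so we may choose $w_t$ to make a contact at $t$ have probability $1/2$ under $P_b$. This means $A(t)K(T-t)=\sum_{s<t}A(s)K(T-s)$. The odds of the same contact under $P_0$ are at most

$$
\frac{r(t)A(t)K(T-t)}{K(T)}\le2^{1+\alpha}r(t)N(t)\le\frac13 ,
$$

so its probability is at most $1/4$. For sufficiently small positive weights on $(t,T)$, the two probabilities still differ by more than $1/5$.

Thus, for $\alpha>1$, a fixed displacement of the pinning point can be felt with undiminished strength at an arbitrarily large distance. No pattern-independent bound like (A.2) exists in this regime.
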